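\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\vare}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
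\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{prbl}[equation]{Problem}
\newtheorem{rem}[equation]{Remark}

\title[Lower bounds for commutators]{Lower bounds for commutators of homogeneous operators and singular Radon transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lower bound
\[
\Norm{b}{\BMO_\beta(\R^d)}\lesssim\Norm{[b,T]}{L^p(\R^d)\to L^p(\R^d)}
\]
is known for Hilbert transforms along monomial curves. We show that for an arbitrary operator $T$ commuting with translations and with the dilations of exponents $\beta$, it holds if and only if $T$ commutes with no non-zero linear function. We also prove the corresponding bound for singular Radon transforms along variable curves and surfaces. Both results extend to iterated commutators with complex symbols. For monomial curves we characterize the $L^p\to L^q$ boundedness of the commutators of every order, in every dimension and for all $1<p,q<\infty$.
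\end{abstract}
\maketitle

\section{Introduction}

Let $\beta\in(0,\infty)^d$ and $D_rx=(r^{\beta_1}x_1,\dots,r^{\beta_d}x_d)$. A monomial curve is given by $\gamma(\pm t)=D_te^{\pm}$, $t>0$, where $e^+,e^-\in\{-1,1\}^d$ are distinct, and the Hilbert transform along it is
\[
H_\gamma f(x)=p.v.\int_\R f(x-\gamma(t))\frac{\ud t}{t}.
\]
Let $\calR_\beta$ consist of the rectangles $x+D_rQ_0$, where $Q_0=(-\frac12,\frac12)^d$. For $\beta_1<\dots<\beta_d$ and $1<p<\infty$ it is now known that
\begin{equation}\label{known}
\Norm{[b,H_\gamma]}{L^p\to L^p}\sim\Norm{b}{\BMO_\beta}=\sup_{Q\in\calR_\beta}\osc(b;Q),\qquad \osc(b;Q)=\fint_Q|b-\ave{b}_Q|.
\end{equation}
The upper bound is due to Bongers, Guo, Li and Wick \cite{BGLW}. The lower bound was proved by Oikari \cite{O1} for the parabola, by Li, Martikainen and Oikari \cite{LMO} for all monomial curves in the plane, and recently by Li and Zeng \cite{LZ} in all dimensions. These proofs rest on the geometry of the curve. Our first result shows that only the symmetries of the operator matter.

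\begin{defn}
Let $Tf=K*f$, where $K$ is a distribution on $\R^d$. We call $T$ \emph{$\beta$-homogeneous} if it commutes with the dilations $D_r$, that is, $\ave{K,\varphi\circ D_r}=\ave{K,\varphi}$ for all $r>0$ and $\varphi\in C_c^\infty$. We call $T$ \emph{non-degenerate} if $[\ell,T]\neq0$ for every non-zero linear $\ell:\R^d\to\C$.
\end{defn}

Since $[\ell,T]f=(\ell K)*f$, non-degeneracy means that $y_1K,\dots,y_dK$ are linearly independent. This holds whenever the support of $K$ spans $\R^d$. We write $T_b^1=[b,T]$ and $T_b^k=[b,T_b^{k-1}]$, and we measure the symbol by
\[
\Norm{b}{X^\alpha}=\begin{cases}\sup_{Q\in\calR_\beta}|Q|^{-\alpha}\osc(b;Q),&\alpha\geq0,\\ \inf_{c\in\C}\Norm{b-c}{L^{1/|\alpha|}(\R^d)},&-1<\alpha<0.\end{cases}
\]
Thus $X^0=\BMO_\beta$, and $X^\alpha$ is an anisotropic H\"older space for $\alpha>0$.

\begin{thm}\label{thm:main1}
Let $T$ be $\beta$-homogeneous, $1<p,q<\infty$, $\alpha=\frac1p-\frac1q$ and $k\geq1$. If $k\geq2$, assume also that $T$ is bounded on $L^2$. Then the estimate
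\begin{equation}\label{lower}
\Norm{b}{X^{\alpha/k}}^k\lesssim\Norm{T_b^k}{L^p(\R^d)\to L^q(\R^d)},\qquad b\in L^k_{\loc}(\R^d;\C),
\end{equation}
holds if and only if $T$ is non-degenerate.
\end{thm}

No size, smoothness or curvature is required of $K$, and it need not be a measure away from the origin. The case $k=1$, $p=q$ contains the lower bounds of \cite{O1,LMO,LZ}. It also contains those for homogeneous singular integrals due to Coifman, Rochberg and Weiss \cite{CRW}, Janson \cite{J}, Uchiyama \cite{U} and, for rough kernels, Hyt\"onen \cite{Hy}.

For $H_\gamma$ we can say exactly when \eqref{lower} is reversible. Let $\calT_d$ be the closed set of points $(\frac1p,\frac1q)$ such that
\begin{equation}\label{trap}
0\leq\frac1p-\frac1q\leq\frac{2}{d(d+1)},\qquad \frac dp\leq1+\frac{d-1}{q},\qquad\frac{d-1}{p}\leq\frac dq.
\end{equation}

\begin{thm}\label{thm:main2}
Let $d\geq2$, let $\gamma$ be a monomial curve with $\beta_1<\dots<\beta_d$ and let $T=H_\gamma$. Let $1<p,q<\infty$, $\alpha=\frac1p-\frac1q$, $k\geq1$ and $b\in L^k_{\loc}(\R^d;\C)$.
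\begin{enumerate}[$(i)$]
\item If $q\leq p$ or $(\frac1p,\frac1q)\in\calT_d$, then $\Norm{T_b^k}{L^p\to L^q}\sim\Norm{b}{X^{\alpha/k}}^k$.
\item In all other cases $T_b^k:L^p\to L^q$ is bounded if and only if $b$ is constant.
\end{enumerate}
\end{thm}

For $k=1$ and $p\neq q$, Oikari \cite{O1,O2} had obtained the lower bounds in the plane, and the upper bounds for $q<p$ and in the interior of $\calT_d$. Theorem \ref{thm:main2} answers his question \cite{O1,O2} on the range of the upper bound.

Our last result dispenses with both symmetries. Let $\Omega\subset\R^d$ be bounded and open and consider
\begin{equation}\label{radon}
Tf(x)=\int_{|t|\leq t_*}f(\gamma_t(x))K(t)\ud t,\qquad x\in\Omega,\quad t\in\R^m.
\end{equation}
Here $\gamma_t(x)$ is smooth near $\overline\Omega\times\{|t|\leq t_*\}$, each $\gamma_t$ is a diffeomorphism onto its image, $\gamma_0(x)=x$, and $K$ is measurable and locally bounded away from $0$. Define vector fields $X_\nu$ by the Taylor expansion
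\[
W(t,x)=\frac{\mathrm d}{\mathrm ds}\Big|_{s=1}\gamma_{st}(\gamma_t^{-1}(x))\sim\sum_{|\nu|\geq1}t^\nu X_\nu(x).
\]
Give $X_\nu$ the degree $|\nu|$, and let degrees add under Lie brackets. We assume the following.
\begin{enumerate}[(A)]
\item $|\gamma_t(x)-x|\gtrsim|t|$.
\item For some $M$, the $X_\nu$ and their iterated brackets of degree at most $M$ span $\R^d$ at each point of $\Omega$.
\item There is $c>0$ such that for each $0<r<c$ we have $\re(\sigma K)\geq cr^{-m}$, for some constant $\sigma$ with $|\sigma|=1$, on some ball of radius $cr$ contained in $\{0<|t|<r\}$.
\end{enumerate}
For small $t_*$, condition (A) says that the surfaces are regularly parametrized. Condition (B) is the curvature condition of Christ, Nagel, Stein and Wainger \cite{CNSW}, in the form used in \cite{Hu}. It gives rise to Carnot--Carath\'eodory balls $B(x,r)$, recalled in Section \ref{ss:geom}. Condition (C) holds, for example, for $K(t)=1/t$.

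\begin{thm}\label{thm:main3}
Let $T$ be as in \eqref{radon} and assume {\rm(A), (B), (C)}. Let $1<p,q<\infty$, $\alpha=\frac1p-\frac1q$, $k\geq1$, and let $F\subset\Omega$ be compact. Then there is $r_0>0$ such that for all $b\in L^k_{\loc}(\Omega;\C)$,
\[
\sup_{x\in F,\ 0<r<r_0}|B(x,r)|^{-\alpha}\osc(b;B(x,r))^k\lesssim\Norm{T_b^k}{L^p(\Omega)\to L^q(\Omega)}.
\]
\end{thm}

The closest earlier result is in \cite{LMO}. It treats $k=1$ and the translates of a plane curve with non-vanishing torsion, and it assumes a priori that $b\in\BMO$. Theorem \ref{thm:main3} removes that assumption, in every dimension; see Section \ref{sect:ext}, where we also discuss the converse.

\vspace{0.2cm}

The arguments of \cite{O1,LMO} adapt the approximate weak factorization of \cite{Hy}. We prove Theorem \ref{thm:main1} with an exact factorization, obtained by combining Euler's identity for $K$ with a solution of the divergence equation. The kernel is localized by averaging over modulations, a device that goes back to Janson \cite{J}. Iterated commutators are reduced to first order ones by conjugating with exponentials of the symbol, in the spirit of \cite{CRW}, and applying a Landau--Kolmogorov inequality. For Calder\'on--Zygmund kernels, another approach to complex symbols is the complex median method \cite{WZ,LL}. The proof of Theorem \ref{thm:main3} shares with \cite{O1,LZ} the idea of joining points by chains of arcs, but we find the chains by compactness.

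\subsection{Basic notation}
We write $\ave{f,g}=\int fg$, $\ave{b}_Q=\fint_Qb$, $|\beta|=\sum_i\beta_i$ and $\rho(x)=\max_i|x_i|^{1/\beta_i}$. The transpose of $T$ is $T^*$, and $\B(r)$ is the Euclidean ball of radius $r$ about the origin. Implicit constants may depend on the operator, the exponents, $k$ and $F$, but never on $b$.

The norm $\Norm{T_b^k}{L^p\to L^q}$ is the best constant in $|\ave{T_b^kf,g}|\leq C\Norm{f}{p}\Norm{g}{q'}$ for \emph{test functions} $f,g$. For $k=1$ these are the functions in $C_c^\infty$, and
\[
\ave{[b,T]f,g}=\int b\,\Pi(f,g),\qquad\Pi(f,g)=g\,Tf-f\,T^*g\in C_c^\infty.
\]
For $k\geq2$ they are the bounded, compactly supported $f$ such that $b$ is bounded on $\{f\neq0\}$. The pairing is then defined by the $L^2$ boundedness of $T$. In Theorem \ref{thm:main3} only an off-support version of the norm is needed, see \eqref{off}.

A family $\calS$ of sets is \emph{sparse} if there are disjoint sets $E_R\subset R$, $R\in\calS$, with $|E_R|\gtrsim|R|$.

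\section{Proof of Theorem \ref{thm:main1}}

If $\ell K=0$ for a linear $\ell\neq0$, then $T_\ell^k$ has the kernel $\ell^kK=0$, so \eqref{lower} fails for $b=\ell$. From now on $T$ is non-degenerate.

\subsection{Exact weak factorization}
Let $e_\xi(x)=e^{i\xi\cdot x}$, and in this section normalize $\widehat\phi$ by $\phi=\int\widehat\phi(\xi)e_\xi\ud\xi$.

\begin{prop}\label{prop:fact}
There are $\chi,\phi_1,\dots,\phi_{d+d^2}\in C_c^\infty(\R^d)$, depending only on $K$ and $\beta$, with the following property. Let $1<a<\infty$. Every $h\in C_c^\infty(Q_0)$ with $\int h=0$ can be written as
\begin{equation}\label{fact}
h=\sum_{n}\int_{\R^d}\widehat{\phi_n}(\xi)\,\Pi(e_{-\xi}\chi,e_\xi g_n)\ud\xi,
\end{equation}
where $g_n\in C_c^\infty(Q_0)$, $\Norm{g_n}{a}\lesssim_a\Norm{h}{a}$, and the integrals converge absolutely in the supremum norm.
\end{prop}

\begin{proof}
Below $K$ acts in the variable $y$. For $\phi\in C_c^\infty(\R^d)$ and $g\in C_c^\infty(Q_0)$ put
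\[
L_\phi g(x)=\big\langle K,\phi(y)\big(g(x)-g(x+y)\big)\big\rangle.
\]
Suppose that $\chi\in C_c^\infty$ equals $1$ on $Q_0-\spt\phi$. By definition,
\[
\Pi(e_{-\xi}\chi,e_\xi g)(x)=\big\langle K,e_\xi(y)\big(g(x)\chi(x-y)-\chi(x)g(x+y)\big)\big\rangle.
\]
Since $K$ has locally finite order, the supremum norm of this function grows at most polynomially in $\xi$. We may therefore integrate against $\widehat\phi$. This replaces $e_\xi(y)$ by $\phi(y)$, after which both factors $\chi$ can be dropped. Thus
\begin{equation}\label{L}
L_\phi g=\int\widehat\phi(\xi)\,\Pi(e_{-\xi}\chi,e_\xi g)\ud\xi.
\end{equation}

Let $E=\sum_i\beta_iy_i\partial_{y_i}$. Differentiating $\ave{K,\psi\circ D_r}=\ave{K,\psi}$ at $r=1$ gives $\ave{K,E\psi}=0$ for all $\psi\in C_c^\infty$. With $\psi(y)=\varphi(y)(g(x)-g(x+y))$ this reads
\[
0=L_{E\varphi}g(x)-\sum_i\beta_i\big\langle K,y_i\varphi(y)\,\partial_ig(x+y)\big\rangle.
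\]
Adding $\sum_i\beta_i\ave{K,y_i\varphi}\partial_ig(x)$ to both sides, we obtain the key identity
\begin{equation}\label{euler}
\sum_i\beta_i\ave{K,y_i\varphi}\,\partial_ig=L_{E\varphi}g+\sum_i\beta_iL_{y_i\varphi}(\partial_ig).
\end{equation}

As $y_1K,\dots,y_dK$ are linearly independent, there are $\varphi_1,\dots,\varphi_d\in C_c^\infty$ with $\beta_i\ave{K,y_i\varphi_j}=\delta_{ij}$. By Bogovski\u{\i}'s theorem \cite{Bo}, there are $u_1,\dots,u_d\in C_c^\infty(Q_0)$ with
\[
h=\sum_j\partial_ju_j,\qquad\Norm{u_j}{a}+\Norm{\nabla u_j}{a}\lesssim_a\Norm{h}{a}.
\]
Apply \eqref{euler} with $\varphi=\varphi_j$ and $g=u_j$, and sum over $j$:
\[
h=\sum_jL_{E\varphi_j}u_j+\sum_{i,j}L_{\beta_iy_i\varphi_j}(\partial_iu_j).
\]
Now \eqref{L}, with one $\chi$ that serves all the terms, gives \eqref{fact}.
\end{proof}

\subsection{The estimate on one rectangle}
Fix $\Lambda\geq1$ with $\spt\chi\subset D_\Lambda Q_0$. For $Q=x+D_rQ_0$ let $Q^*=x+D_{\Lambda r}Q_0$. Given $2\leq a<\infty$, put
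\[
N_k(Q)=|Q|^{-1}\sup|\ave{T_b^kf,g}|,
\]
where the supremum is over test functions vanishing outside $Q^*$ with $\Norm{f}{a},\Norm{g}{a}\leq|Q|^{1/a}$.

\begin{prop}\label{prop:local}
For all $Q\in\calR_\beta$ we have $\osc(b;Q)^k\lesssim_aN_k(Q)$.
\end{prop}

\begin{proof}
By translation and dilation invariance we may take $Q=Q_0$.

Let first $k=1$. Integrating \eqref{fact} against $b$ gives $|\int bh|\lesssim N_1(Q_0)\Norm{h}{\infty}$ for $h\in C_c^\infty(Q_0)$ of mean zero. Fix $h_0\in C_c^\infty(Q_0)$ with $\int h_0=1$ and let $c=\int bh_0$. For an arbitrary $h\in C_c^\infty(Q_0)$, the estimate applied to $h-h_0\int h$ gives $|\int(b-c)h|\lesssim N_1(Q_0)\Norm{h}{\infty}$. Hence $\int_{Q_0}|b-c|\lesssim N_1(Q_0)$, as required.

Let $k\geq2$. It suffices to show that $N_1(Q_0)\lesssim N_k(Q_0)^{1/k}$. We use the following Landau--Kolmogorov inequality for smooth bounded functions on $\C$:
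\begin{equation}\label{LK}
\Norm{\bar\partial G}{\infty}\lesssim\Norm{G}{\infty}^{1-1/k}\Norm{\bar\partial^kG}{\infty}^{1/k}.
\end{equation}
To prove it, note that $\bar z^{k-2}/(\pi(k-2)!\,z)$ is a locally integrable fundamental solution of $\bar\partial^{k-1}$, smooth away from $0$. Cutting it off smoothly, we get $\delta_0=\bar\partial^{k-1}v+\psi$ with $v\in L^1$ compactly supported and $\psi\in C_c^\infty$. Therefore $\bar\partial G=v*\bar\partial^kG+(\bar\partial\psi)*G$, and $\Norm{\bar\partial G}{\infty}\lesssim\Norm{\bar\partial^kG}{\infty}+\Norm{G}{\infty}$. Apply this to $G(\lambda\,\cdot)$ and optimize in $\lambda>0$ to get \eqref{LK}.

Now let $f,g$ be as in the definition of $N_k(Q_0)$, and for $\zeta\in\C$ put
\[
f_\zeta=e^{-i\re(\bar\zeta b)}f,\qquad g_\zeta=e^{i\re(\bar\zeta b)}g,\qquad G(\zeta)=\ave{Tf_\zeta,g_\zeta}.
\]
Since $b$ is bounded where $f$ or $g$ is non-zero, $G$ is smooth and
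\[
\bar\partial^jG(\zeta)=(i/2)^j\ave{T_b^jf_\zeta,g_\zeta}.
\]
The exponentials have modulus one, so $|G|\lesssim\Norm{T}{L^2\to L^2}$ and $|\bar\partial^kG|\leq N_k(Q_0)$. By \eqref{LK} at $\zeta=0$,
\[
|\ave{Tf,bg}-\ave{T(bf),g}|\lesssim N_k(Q_0)^{1/k}.
\]
For smooth $f,g$ as in the definition of $N_1(Q_0)$, apply this to $f1_{\{|b|\leq n\}}$ and $g1_{\{|b|\leq n\}}$. Since $b\in L^2_{\loc}$ and $T$ is bounded on $L^2$, we may let $n\to\infty$.
\end{proof}

\subsection{Closing the argument}
Assume that $\|T_b^k\|=\Norm{T_b^k}{L^p\to L^q}<\infty$ and fix $a>\max(2,p,q')$. H\"older's inequality gives $N_k(Q)\lesssim|Q|^\alpha\|T_b^k\|$. For $p\leq q$, this and Proposition \ref{prop:local} prove \eqref{lower}.

Let $q<p$ and $s=1/|\alpha|$, so that $\frac1p+\frac1{q'}=1-\frac1s$. We follow the randomization argument of \cite{Hy}. Fix $Q\in\calR_\beta$, and form a grid whose $j$th generation divides the $i$th side of $Q$ into $2^{\lfloor j\beta_i\rfloor}$ equal parts. The generations are nested, the number of children is bounded, and each rectangle $R$ of the grid lies in some $Q_R\in\calR_\beta$ with $|Q_R|\sim|R|$. The usual Calder\'on--Zygmund stopping time construction gives a sparse family $\calS$ in this grid such that
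\begin{equation}\label{stop}
|b-\ave{b}_Q|\lesssim\sum_{R\in\calS}\osc(b;R)1_R\qquad\text{a.e. on }Q.
\end{equation}

Suppose that $f_R$ vanishes outside $Q_R^*$ and $\Norm{f_R}{a}\lesssim|R|^{1/a}$. Then for $c_R\geq0$ and $1<u<a$,
\begin{equation}\label{sparse}
\Big\|\sum_{R\in\calS}c_R|f_R|\Big\|_u\lesssim\Big(\sum_{R\in\calS}c_R^u|R|\Big)^{1/u}.
\end{equation}
Indeed, let $\mathcal M$ be the strong maximal operator and $h\geq0$. H\"older's inequality gives $\int|f_R|h\lesssim\int_{E_R}(\mathcal Mh^{a'})^{1/a'}$. Hence
\[
\int h\sum_Rc_R|f_R|\lesssim\Big\|\sum_Rc_R1_{E_R}\Big\|_u\Norm{(\mathcal Mh^{a'})^{1/a'}}{u'},
\]
and the last factor is $\lesssim\Norm{h}{u'}$ because $u'>a'$.

Put $\omega_R=\osc(b;R)^k\lesssim\osc(b;Q_R)^k$. By Proposition \ref{prop:local} there are test functions $f_R,g_R$, both satisfying the assumptions of \eqref{sparse}, such that $\ave{T_b^kf_R,g_R}$ is real and $\gtrsim\omega_R|R|$. Let $R$ range over a finite subfamily of $\calS$, let $\Sigma=\sum_R\omega_R^s|R|$, and let $\vare_R$ be independent random signs. Then
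\begin{align*}
\Sigma\lesssim\sum_R\omega_R^{s-1}\ave{T_b^kf_R,g_R}&=\mathbb E\Big\langle T_b^k\sum_R\vare_R\omega_R^{s/p}f_R,\sum_R\vare_R\omega_R^{s/q'}g_R\Big\rangle\\
&\lesssim\|T_b^k\|\,\Sigma^{1-1/s}.
\end{align*}
So $\Sigma\lesssim\|T_b^k\|^s$, and the same bound follows for the sum over all of $\calS$. For $f_R=1_R$ the estimate \eqref{sparse} holds for every $1<u<\infty$. With $u=ks$, it and \eqref{stop} give
\[
\Norm{b-\ave{b}_Q}{L^{ks}(Q)}\lesssim\|T_b^k\|^{1/k}.
\]
Take $Q=D_nQ_0$, $n=1,2,\dots$. Restricting the norm to $Q_0$ shows that the averages $\ave{b}_Q$ stay bounded, so a subsequence converges to some $c$. By Fatou's lemma, $\Norm{b-c}{ks}^k\lesssim\|T_b^k\|$. This completes the proof of Theorem \ref{thm:main1}.\qed

\section{Proof of Theorem \ref{thm:main2}}

The kernel of $H_\gamma$ is $\varphi\mapsto\int_0^\infty(\varphi(\gamma(t))-\varphi(\gamma(-t)))\frac{\ud t}{t}$, which is invariant under $D_r$. The two branches lie in different orthants, so the support of the kernel is the whole curve, and this spans $\R^d$. Thus \eqref{lower} holds for all $p,q$. It remains to prove the upper bounds and part $(ii)$.

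\subsection{The upper bound for $q\leq p$}\label{ss:cauchy}
These arguments are standard. Recall that $H_\gamma$ is bounded on $L^u$ for $1<u<\infty$. If $q<p$, expand $T_b^kf$ into the terms $(b-c)^{k-j}H_\gamma((b-c)^jf)$, and use H\"older's inequality and the boundedness on $L^u$ with $\frac1u=\frac1p+\frac jk|\alpha|$.

Let $q=p$. The case $k=1$ is \cite{BGLW}, and the same proof works for $k\geq2$. By Cladek and Ou \cite{CO}, there are $u<p$ and $v<p'$ such that, for bounded compactly supported $f,g$,
\begin{equation}\label{CO}
|\ave{Tf,g}|\lesssim\sup_{\calS}\sum_{Q\in\calS}|Q|\ave{|f|^u}_Q^{1/u}\ave{|g|^v}_Q^{1/v},
\end{equation}
where $\calS\subset\calR_\beta$ is sparse. Let $\Norm{b}{\BMO_\beta}\leq1$, let $f,g$ be test functions, and apply \eqref{CO} to $e^{-zb}f$ and $e^{zb}g$. In each term we may replace $b$ by $b-\ave{b}_Q$. For $|z|\leq c$, the inequalities of H\"older and John--Nirenberg remove the exponentials at the cost of a slight increase of $u$ and $v$. Hence $|\ave{T(e^{-zb}f),e^{zb}g}|\lesssim\Norm{f}{p}\Norm{g}{p'}$. The $k$th derivative of this pairing at $z=0$ is $\ave{T_b^kf,g}$, and Cauchy's estimate applies.

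\subsection{The upper bound for $p<q$}
Suppose that $\alpha>0$ and $\Norm{b}{X^{\alpha/k}}\leq1$. Telescoping averages over shrinking rectangles of $\calR_\beta$ shows that $b$ has a continuous representative with
\begin{equation}\label{holder}
|b(x)-b(y)|^k\lesssim\rho(x-y)^{\alpha|\beta|}.
\end{equation}
Since $\rho(\gamma(t))=|t|$, it follows that
\[
|T_b^kf|\lesssim I_\gamma^\alpha|f|,\qquad I_\gamma^\alpha f(x)=\int_\R f(x-\gamma(t))|t|^{\alpha|\beta|-1}\ud t.
\]
This reduction was observed in \cite{O1}. Part $(i)$ thus follows from Proposition \ref{prop:frac} below. We first recall what is known about a single arc.

\begin{lem}\label{lem:arc}
Let $I\subset(0,\infty)$ be a compact interval of positive length and let $p\leq q$. Then $A_If(x)=\int_If(x-\gamma(t))\ud t$ is bounded from $L^p$ to $L^q$ if and only if $(\frac1p,\frac1q)\in\calT_d$.
\end{lem}

\begin{proof}
By the theorem of Dendrinos and Stovall \cite{DS} on monomial-like curves, for some $\tau>0$ convolution with affine arclength measure on $\gamma((0,\tau))$ maps $L^{p_d}$ to $L^{q_d}$, where $p_d=\frac{d+1}2$ and $q_d=\frac{d(d+1)}{2(d-1)}$. This measure is a positive multiple of a power of $t$ times $\mathrm dt$. After a dilation we get the same bound for $A_I$. The set $\calT_d$ is the convex hull of $(\frac1{p_d},\frac1{q_d})$, its dual point, $(0,0)$ and $(1,1)$, so sufficiency follows by interpolation.

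Necessity comes from the usual examples. Let $t_0\in I$. The vectors $\gamma'(t_0),\dots,\gamma^{(d)}(t_0)$ are independent, and the indicator of a box with sides $\vare,\dots,\vare^d$ in these directions gives $\frac1p-\frac1q\leq\frac2{d(d+1)}$ as $\vare\to0$. The indicator of $\B(\vare)$ gives the second condition in \eqref{trap}, and the third is its dual.
\end{proof}

The passage from one arc to the whole curve uses a Littlewood--Paley argument of Christ \cite{Ch}. See Secco \cite{Se} for $d=3$, and \cite{DS} for related estimates. We include the proof in the generality that we need.

\begin{prop}\label{prop:frac}
Let $1<p<q<\infty$. Then $I_\gamma^\alpha:L^p\to L^q$ is bounded if and only if $(\frac1p,\frac1q)\in\calT_d$.
\end{prop}

\begin{proof}
Necessity follows from Lemma \ref{lem:arc}. For sufficiency it is enough, by reflection, to treat the branch $t>0$. By duality we may assume that $p\leq2$. Choose $\eta\in C_c^\infty(\frac12,4)$ with $\eta\geq1_{[1,2]}$, let $\mu$ be the image of $\eta(t)\ud t$ under $\gamma$, and put
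\[
A_jf(x)=2^{j\alpha|\beta|}\int f(x-D_{2^j}y)\ud\mu(y).
\]
By scaling and Lemma \ref{lem:arc}, $\Norm{A_j}{L^p\to L^q}=\Norm{A_0}{L^p\to L^q}\lesssim1$. Let $j$ range over a finite subset of $\Z$, and let $\mathcal A=\Norm{\sum_jA_j}{L^p\to L^q}<\infty$. We must bound $\mathcal A$ independently of this subset.

If $\xi\neq0$ and $\xi\cdot\gamma'(t)=0$ for some $t\in[\frac12,4]$, then at least two coordinates of $\xi$ are non-zero. On closed cones that contain no such $\xi$, the function $\widehat\mu$ and its derivatives decay rapidly. A smooth partition of unity on the sphere, cut off near the origin, therefore gives
\[
\widehat\mu=\widehat\psi+\sum_{i<l}m_{il}\,\widehat\mu.
\]
Here $\psi$ is a Schwartz function, and $m_{il}$ is a smooth symbol of order zero supported where $|\xi_i|\sim|\xi_l|\gtrsim1$.

The contribution of $\psi$ to $\sum_jA_j$ has a kernel bounded by
\[
\sum_j2^{j(\alpha-1)|\beta|}|\psi(D_{2^{-j}}x)|\lesssim\rho(x)^{(\alpha-1)|\beta|}\in L^{1/(1-\alpha),\infty}.
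\]
It maps $L^p$ to $L^q$ by the weak Young inequality.

Fix $i<l$. Choose $\kappa\in C_c^\infty(\R\setminus\{0\})$ such that $\widetilde m(\xi)=\kappa(\xi_i/\xi_l)$ equals $1$ on $\spt m_{il}$. Let $P_j$ and $\widetilde P_j$ have the multipliers $m_{il}\circ D_{2^j}$ and $\widetilde m\circ D_{2^j}$. Since $\beta_i\neq\beta_l$, the supports in each family have bounded overlap. Hence all signed sums of these multipliers satisfy the Marcinkiewicz conditions $|\xi^\nu\partial^\nu m(\xi)|\lesssim_\nu1$ uniformly, and both families obey square function estimates on every $L^u$, $1<u<\infty$.

By Minkowski's inequality and $q\geq p$, the map $(f_j)\mapsto(A_jf_j)$ has norm $\lesssim1$ from $L^p(\ell^p)$ to $L^q(\ell^p)$. By positivity, it has norm at most $\mathcal A$ from $L^p(\ell^\infty)$ to $L^q(\ell^\infty)$. Interpolation gives norm $\lesssim\mathcal A^{1-p/2}$ from $L^p(\ell^2)$ to $L^q(\ell^2)$. Since $A_jP_j=\widetilde P_jA_jP_j$,
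\[
\Big\|\sum_jA_jP_jf\Big\|_q\lesssim\Norm{(A_jP_jf)}{L^q(\ell^2)}\lesssim\mathcal A^{1-p/2}\Norm{(P_jf)}{L^p(\ell^2)}\lesssim\mathcal A^{1-p/2}\Norm{f}{p}.
\]
Altogether $\mathcal A\lesssim1+\mathcal A^{1-p/2}$, and so $\mathcal A\lesssim1$.
\end{proof}

\subsection{The remaining exponents}
Let $p<q$, and suppose that $T_b^k:L^p\to L^q$ is bounded and $b$ is not constant. We show that $(\frac1p,\frac1q)\in\calT_d$, which proves $(ii)$. In this subsection the constants may depend on $b$.

By \eqref{lower} and \eqref{holder}, $b$ is continuous. The vectors $\gamma'(t)$, $t>0$, span $\R^d$, so the sums $\gamma(t_1)+\dots+\gamma(t_d)$ with $t_i>0$ cover an open set. If every $\gamma(t)$, $t>0$, were a period of $b$, the group of periods would be all of $\R^d$. Hence $b(x_0)\neq b(x_0-\gamma(t_0))$ for some $x_0$ and $t_0>0$.

Let $U=x_0+\B(\vare)$ and $V=x_0-\gamma(t_0)+\B(2\vare)$. For small $\vare$, the closure of $U-V$ lies in the open orthant containing $\gamma(t_0)$. Moreover, there is a constant $\sigma$ with $\re(\sigma(b(x)-b(y))^k)\geq1$ on $U\times V$. Let $I$ be a small interval about $t_0$ such that $U-\gamma(I)\subset V$. For non-negative $f\in C_c^\infty(V)$ and $g\in C_c^\infty(U)$, only $t>0$ contributes to $\ave{T_b^kf,g}$, and so
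\[
\ave{A_If,g}\lesssim\re\big(\sigma\ave{T_b^kf,g}\big)\lesssim\Norm{f}{p}\Norm{g}{q'}.
\]
By positivity and density, $\Norm{A_If}{L^q(U)}\lesssim\Norm{f}{L^p(V)}$ for all $f$. As $A_I$ commutes with translations, the same holds with $z+U$ and $z+V$. Sum the $q$th powers over $z$ in a fine lattice and use $\ell^p\subset\ell^q$. This shows that $A_I:L^p\to L^q$ is bounded, and Lemma \ref{lem:arc} finishes the proof.\qed

\begin{rem}
If $q=3p$ and $p$ is large, then $(\frac1p,\frac1q)\notin\calT_d$ and $\alpha|\beta|\leq\beta_1$, so $C_c^\infty\subset X^\alpha$. Thus the estimate $\Norm{[b,H_\gamma]}{L^p\to L^q}\lesssim\Norm{b}{X^\alpha}$, asked about in \cite{O1}, is false for general $p<q$.
\end{rem}

\section{Proof of Theorem \ref{thm:main3}}

For bounded $f,g$ with disjoint compact supports in $\Omega$, we have the absolutely convergent integral
\begin{equation}\label{off}
\ave{T_b^kf,g}=\iint\big(b(x)-b(\gamma_tx)\big)^kf(\gamma_tx)g(x)K(t)\ud t\ud x.
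\end{equation}
In this section $\|T_b^k\|$ is the best constant in $|\eqref{off}|\leq C\Norm{f}{p}\Norm{g}{q'}$ for such $f,g$. By mollification, it is at most the norm defined with smooth test functions. We take $b$ to be Borel and finite everywhere.

\subsection{Geometry of the curves}\label{ss:geom}
\subsubsection{Scaling maps}
List the vector fields in (B) as $X_1,\dots,X_L$, with degrees $1\leq d_j\leq M$. The ball $B(x,r)$ consists of the endpoints of absolutely continuous paths $\phi:[0,1]\to\Omega$ with
\[
\phi(0)=x,\qquad\phi'=\sum_ja_jr^{d_j}X_j(\phi),\qquad\Big\|\sum_ja_j^2\Big\|_{L^\infty(0,1)}<1.
\]
Its Euclidean diameter is $O(r)$. The bracket $[X_i,X_j]$ is on the list if $d_i+d_j\leq M$, and it is a smooth combination of the list in any case. So it is a smooth combination of fields of degree at most $d_i+d_j$. This and the spanning property are the hypotheses of the following theorem of Nagel, Stein and Wainger \cite{NSW}; see \cite[Section 7.1]{SS} for this formulation.

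\begin{thm}[\cite{NSW,SS}]\label{thm:NSW}
Uniformly for $x\in F$ and small $r>0$, we have $|B(x,2r)|\lesssim|B(x,r)|$, and there is a diffeomorphism $\Phi=\Phi_{x,r}$ of $\B(1)$ onto an open subset of $B(x,r)$ such that:
\begin{enumerate}[$(i)$]
\item $\Phi(0)=x$ and $|\det\mathrm d\Phi|\sim|B(x,r)|$;
\item the pullbacks $Y_j=\Phi^*(r^{d_j}X_j)$ are bounded in $C^l(\B(1))$ for each $l$;
\item $\max_{j_1,\dots,j_d}|\det(Y_{j_1},\dots,Y_{j_d})|\gtrsim1$ on $\B(1)$.
\end{enumerate}
\end{thm}

We will show that there are $\vare,C>0$ such that, for all $x\in F$, $r<\vare$ and all $b$,
\begin{equation}\label{claim}
\inf_{c\in\C}\int_{\B(\vare)}|b\circ\Phi_{x,r}-c|\leq C\big(|B(x,r)|^\alpha\|T_b^k\|\big)^{1/k}.
\end{equation}
This implies Theorem \ref{thm:main3}. Indeed, by $(ii)$ the paths defining $B(x,\vare'r)$ pull back to paths of speed $O(\vare')$. So $B(x,\vare'r)\subset\Phi_{x,r}(\B(\vare))$ for a small fixed $\vare'$, and it remains to use $(i)$ and doubling.

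Suppose that \eqref{claim} is false. Then for each large $n$ it fails with $\vare=1/n$ and $C=n$, for some $x_n\in F$, $r_n<1/n$ and $b_n$. Write $B_n=B(x_n,r_n)$ and $\Phi_n=\Phi_{x_n,r_n}$, and let $Y_j^n$ be the corresponding pullbacks. We pass to subsequences freely. All constants below are independent of $n$.

\subsubsection{The limiting curves}
Put $W^n(t,\cdot)=\Phi_n^*W(r_nt,\cdot)$ for $|t|\leq1$. By Taylor's formula and (B), there are smooth functions $c_{\nu j}$ such that
\[
W^n(t,u)=\sum_{1\leq|\nu|\leq M}t^\nu Y_\nu^n(u)+\sum_{|\nu|=M+1}\sum_jt^\nu r_n^{M+1-d_j}c_{\nu j}(r_nt,\Phi_nu)Y_j^n(u),
\]
where $Y_\nu^n=\Phi_n^*(r_n^{|\nu|}X_\nu)$. We have $Y_j^n\Phi_n=r_n^{d_j}X_j\circ\Phi_n$. By $(ii)$ and $(iii)$, each $\partial_{u_i}$ is a combination of the $Y_j^n$ with uniformly smooth coefficients. By induction, all derivatives of $\Phi_n$ are therefore bounded uniformly in $n$, and the second sum tends to $0$ in $C^\infty$. By the Arzel\`a--Ascoli theorem we may assume that, locally in $C^\infty$,
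\[
Y_j^n\to Y_j^\infty,\qquad W^n\to W^\infty=\sum_{1\leq|\nu|\leq M}t^\nu Y_\nu^\infty.
\]
Pullbacks and these limits respect brackets. So by $(iii)$, the $Y_\nu^\infty$ and their iterated brackets span $\R^d$ at every point of $\B(1)$.

For $n\leq\infty$ define $\theta_t^n(u)=v(1)$, where
\[
v'(s)=s^{-1}W^n(st,v(s)),\qquad v(0)=u.
\]
The right-hand side is smooth and $O(|t|)$ in $C^1$, since $W^n(0,\cdot)=0$. Hence there is $\tau>0$ such that, for $|t|<\tau$, the map $\theta_t^n$ is defined on $\B(\frac12)$ and is within $\frac1{10}$ of the identity in $C^1$. It is then a diffeomorphism, with Jacobian $\sim1$, of $\B(\frac12)$ onto a set between $\B(\frac13)$ and $\B(1)$. The maps $\theta_t^n(u)$ and their inverses converge locally smoothly in $(t,u)$ to $\theta_t^\infty(u)$ and its inverse. Uniqueness for ordinary differential equations gives
\begin{equation}\label{theta}
\Phi_n\circ\theta_t^n=\gamma_{r_nt}\circ\Phi_n,\qquad\frac{\mathrm d}{\mathrm ds}\Big|_{s=1}\theta_{st}^\infty(u)=W^\infty(t,\theta_t^\infty u).
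\end{equation}

Apply (C) with $r=\tau r_n$, and pass to a subsequence along which the rescaled centres converge. We obtain an open ball $\Delta\subset\R^m$, with centre $t_0$ and radius $\eta$, and unimodular constants $\sigma_n$ such that the concentric ball $5\Delta$ satisfies
\begin{equation}\label{pos}
5\Delta\subset\{0<|t|<\tau\},\qquad\re\big(\sigma_nr_n^mK(r_nt)\big)\gtrsim1\quad\text{for }t\in5\Delta.
\end{equation}

\subsubsection{Chains}
Given $n\leq\infty$, a point $u$ and $\bt=(t_1,\dots,t_{2l})\in\Delta^{2l}$, define a chain by
\[
u_0=u,\qquad u_i=\begin{cases}(\theta_{t_i}^n)^{-1}(u_{i-1}),&i\text{ odd},\\ \theta_{t_i}^n(u_{i-1}),&i\text{ even}.\end{cases}
\]
It is well defined as long as the points of even index stay in $\B(\frac13)$.

\begin{lem}\label{lem:chain}
There are $l\geq1$, a product of balls $Z\subset\Delta^{2l}$, a ball $U$ centred at $0$ and a ball $V\subset\B(\frac13)$ with the following property. For all large $n$, $u\in U$ and $\bt\in Z$, the points of even index stay in $\B(\frac13)$, and
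\[
|E|\lesssim|\{\bt\in Z:u_{2l}\in E\}|\qquad\text{for all Borel sets }E\subset V.
\]
\end{lem}

\begin{proof}
We use the maximal rank argument of control theory, cf. Krener \cite{Kr}. Let first $n=\infty$ and $u=0$. Call $\bt$ admissible if the points of even index stay in $\B(\frac14)$. This is an open condition, and $(t,t)$ is admissible. Among all $l$ and all admissible $\bt$, choose $\bt^0$ at which $\Gamma_l:\bt\mapsto u_{2l}$ has the largest rank. The rank is then constant near $\bt^0$. Hence $\Gamma_l$ maps a neighbourhood of $\bt^0$ submersively onto an embedded submanifold $S$.

Let $v=\Gamma_l(\bt)\in S$ with $\bt$ in this neighbourhood, and let $t\in\Delta$. The tuple $(\bt,t,t)$ is admissible and $\Gamma_{l+1}(\cdot,t,t)=\Gamma_l$. So the range of $\mathrm d\Gamma_{l+1}$ at this tuple contains the tangent space $T_vS$, and by maximality it equals $T_vS$. Differentiating radially in the last variable and using \eqref{theta}, we get $W^\infty(t,v)\in T_vS$. Since $W^\infty$ is a polynomial in $t$ and $\Delta$ is open, every $Y_\nu^\infty$ is tangent to $S$. The same is then true of their brackets, and so $\dim S=d$.

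Split the coordinates as $\bt=(\bt',\bt'')$, with $\bt'\in\R^d$, so that $\partial_{\bt'}\Gamma_l(\bt^0)$ is invertible. Take a small product of balls $Z$ about $\bt^0$. By continuity, the chains stay in $\B(\frac13)$ at even indices for $\bt\in Z$, small $u$ and large $n$. The map $\bt'\mapsto u_{2l}$ depends continuously in $C^1$ on $(u,\bt'',n)$, including at $n=\infty$. By the inverse function theorem, for all such parameters near $(0,(\bt^0)'',\infty)$, it sends a fixed small ball diffeomorphically, with bounded Jacobian, onto a set containing a fixed ball $V$. Change variables in $\bt'$ and integrate in $\bt''$.
\end{proof}

\subsection{Removing the cancellation}
Fix a large $n$. Write $b=b_n$, $\tilde b=b\circ\Phi_n$ and $\theta_t=\theta_t^n$, and let $N$ be any number larger than $|B_n|^\alpha\|T_b^k\|$.

\begin{lem}\label{lem:pos}
Let $\lambda>0$, and let $f,g\geq0$ be bounded functions on $\B(1)$ and $\B(\frac12)$, respectively. Then
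\[
\int_\Delta\int_{\B(1/2)}1_{\{|\tilde b(u)-\tilde b(\theta_tu)|>\lambda\}}f(\theta_tu)g(u)\ud u\ud t\lesssim N\lambda^{-k}\Norm{f}{p}\Norm{g}{q'}.
\]
\end{lem}

\begin{proof}
Let $\Psi:\C\to[0,1]$ be smooth, equal to $0$ near the origin and to $1$ for $|z|\geq1$. The smooth dyadic piece of $z^{-k}\Psi(z)$ at $|z|\sim2^j$ has a Fourier transform of $L^1$ norm $O(2^{-jk})$. Hence
\[
z^{-k}\Psi(z)=\int_\C w(\zeta)e^{i\re(\bar\zeta z)}\ud\zeta,\qquad w\in L^1(\C).
\]
Let $f_1,g_1$ be bounded with disjoint compact supports in $\Omega$. Apply \eqref{off} to $e^{-i\re(\bar\zeta b)/\lambda}f_1$ and $e^{i\re(\bar\zeta b)/\lambda}g_1$, integrate against $w$, and rescale $t$ by $r_n$. We obtain
\begin{equation}\label{psi}
\begin{split}
\Big|\iint\Psi\Big(\frac{b(x)-b(\gamma_{r_nt}x)}{\lambda}\Big)&f_1(\gamma_{r_nt}x)g_1(x)\,r_n^mK(r_nt)\ud t\ud x\Big|\\
&\lesssim\lambda^{-k}\|T_b^k\|\Norm{f_1}{p}\Norm{g_1}{q'}.
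\end{split}
\end{equation}

Next we choose supports that force $t\in5\Delta$. By (A), the differential of $t\mapsto\gamma_t(x_n)$ at $0$ has a left inverse $\pi:\R^d\to\R^m$ of norm $O(1)$. If $x$ and $y=\gamma_{r_nt}x$ both lie in $B_n$, then $|t|\lesssim1$ by (A), and Taylor's formula gives
\[
r_n^{-1}\pi(y-x)=t+O(r_n).
\]
Partition $B_n$ into $O(1)$ Borel sets $G$ such that $\pi(G)$ has diameter at most $\eta r_n$. Pick $x_G\in G$ and put
\[
G'=\{y\in B_n:|r_n^{-1}\pi(y-x_G)-t_0|<3\eta\}.
\]
Since $|t_0|\geq5\eta$, the sets $G$ and $G'$ are at positive distance. For large $n$, $x\in G$ and $y=\gamma_{r_nt}x\in B_n$, we have $|r_n^{-1}\pi(y-x_G)-t|\leq2\eta$. Therefore
\[
t\in\Delta\quad\Longrightarrow\quad y\in G'\quad\Longrightarrow\quad t\in5\Delta.
\]

Use \eqref{psi} with $f_1=1_{G'}\cdot f\circ\Phi_n^{-1}$ and $g_1=1_G\cdot g\circ\Phi_n^{-1}$, both extended by zero. Multiply the integral by $\sigma_n$ and take real parts. By \eqref{pos} and the second implication, the integrand is non-negative, so we may restrict to $t\in\Delta$. By the first implication we may then drop $1_{G'}$. Finally, sum over $G$ and substitute $x=\Phi_n(u)$, using \eqref{theta}. The Jacobians produce the factor $|B_n|^{1/p+1/q'-1}=|B_n|^\alpha$.
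\end{proof}

\subsection{Closing the argument}
Define
\[
J_\lambda^\pm(v)=|\{t\in\Delta:|\tilde b(v)-\tilde b(\theta_t^{\pm1}v)|>\lambda\}|,
\]
on $\B(\frac12)$ for the plus sign and on $\B(\frac13)$ for the minus sign. Lemma \ref{lem:pos} with $f=1$ bounds $J_\lambda^+$ in $L^q$. With $g=1$ and the substitution $v=\theta_tu$, it bounds $J_\lambda^-$ in $L^{p'}$. Thus
\[
\Norm{J_\lambda^\pm}{s}\lesssim N\lambda^{-k},\qquad s=\min(q,p')>1.
\]

For $u\in U$ put
\[
m_\lambda(u)=|\{v\in V:|\tilde b(u)-\tilde b(v)|>2l\lambda\}|.
\]
If $\tilde b$ changes by more than $2l\lambda$ along a chain, it changes by more than $\lambda$ in one of its steps. Also, $u_{i-1}$ does not depend on $t_i$. So Lemma \ref{lem:chain} gives
\[
m_\lambda(u)\lesssim\sum_{i\text{ odd}}\int_ZJ_\lambda^-(u_{i-1})\ud\bt+\sum_{i\text{ even}}\int_ZJ_\lambda^+(u_{i-1})\ud\bt.
\]
For fixed $\bt$, the map $u\mapsto u_{i-1}$ is injective with Jacobian $\sim1$. By Minkowski's inequality, $\Norm{m_\lambda}{L^s(U)}\lesssim N\lambda^{-k}$. Hence the sets $U_\lambda=\{u\in U:m_\lambda(u)<|V|/2\}$, which increase with $\lambda$, satisfy
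\[
|U\setminus U_\lambda|\lesssim(N\lambda^{-k})^s.
\]

In particular there is a point $u^*\in U_{\lambda_0}$ for some $\lambda_0\sim N^{1/k}$. Let $\lambda\geq\lambda_0$ and $u\in U_\lambda$. Then for some $v\in V$ the value $\tilde b(v)$ is within $2l\lambda$ of both $\tilde b(u)$ and $\tilde b(u^*)$, so $|\tilde b(u)-\tilde b(u^*)|\leq4l\lambda$. Since $ks>1$,
\[
\int_U|\tilde b-\tilde b(u^*)|\lesssim\lambda_0+\int_{\lambda_0}^\infty(N\lambda^{-k})^s\ud\lambda\lesssim N^{1/k}.
\]
Let $N$ decrease to $|B_n|^\alpha\|T_b^k\|$. The constant is independent of $n$, and $\B(1/n)\subset U$ for large $n$. This contradicts the choice of $x_n,r_n,b_n$, and proves \eqref{claim} and Theorem \ref{thm:main3}.\qed

\section{Extensions, open problems}\label{sect:ext}

\subsection{Homogeneous operators}
Theorem \ref{thm:main1} allows repeated exponents. For an arbitrary monomial curve, $\ell K=0$ exactly when $\ell$ vanishes on the curve. So the lower bound in \eqref{known} holds if and only if the curve spans $\R^d$.

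Let $H_{e_i}$ be the Hilbert transform in the $i$th variable. The sum $H_{e_1}+\dots+H_{e_d}$ is non-degenerate and commutes with all positive diagonal dilations. Applying Theorem \ref{thm:main1} to all such dilates of $b$ gives
\[
\sup_R\osc(b;R)\lesssim\Norm{[b,H_{e_1}+\dots+H_{e_d}]}{L^p\to L^p},
\]
where $R$ runs over all axis-parallel rectangles. The little bmo bound in \cite{O1} has the sum of the $d$ commutator norms on the right.

For $k\geq2$, the $L^2$ hypothesis in Theorem \ref{thm:main1} cannot simply be deleted. In the plane, $\ave{K,\varphi}=\int\partial_2\varphi(y_1,0)\ud y_1$ defines a non-degenerate $(1,1)$-homogeneous operator. Yet $y_2^2K=0$, so its second commutator with $b(x)=x_2$ vanishes.

\begin{prbl}
Describe the non-degenerate $\beta$-homogeneous operators $T$ for which $[b,T]$ is bounded on $L^p$ for every $b\in\BMO_\beta$.
\end{prbl}

\subsection{Singular Radon transforms}
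Let $\gamma$ be a smooth curve that meets the origin only at $t=0$, with $\gamma'(0),\dots,\gamma^{(d)}(0)$ independent. Then $\gamma_t(x)=x-\gamma(t)$ satisfies (A) and (B), with $X_\nu=-\gamma^{(\nu)}(0)/(\nu-1)!$ and $M=d$. The ball $B(x,r)$ is comparable to the box
\[
\Big\{x+\sum_{\nu=1}^ds_\nu\gamma^{(\nu)}(0):|s_\nu|<r^\nu\Big\}.
\]
By translation invariance, Theorem \ref{thm:main3} bounds the oscillation of $b$ on all small boxes of this kind in $\R^d$, with no a priori $\BMO$ assumption.

Condition (A) cannot be dropped. For $\gamma_t(x)=x-(t^2,t^4)$ and $K(t)=1/t$, conditions (B) and (C) hold but $T=0$.

For the converse of Theorem \ref{thm:main3} with $p=q$, let $K$ be a smooth Calder\'on--Zygmund kernel and $\psi$ a cut-off, both with small support. Hu \cite{Hu} proved the sparse bound \eqref{CO} for $\psi T$, with dyadic cubes of the Carnot--Carath\'eodory metric in place of rectangles. The argument of Section \ref{ss:cauchy} turns this into a bound for the commutators by the $\BMO$ norm of that metric on a neighbourhood of $\spt\psi$. Off the diagonal we have no analogue of Theorem \ref{thm:main2}.

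\begin{prbl}
For the operators \eqref{radon} and all $p<q$, characterize the symbols for which $T_b^k:L^p\to L^q$ is bounded.
\end{prbl}

\end{document}
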